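\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}{Definition}[section]

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\load}{load}

\begin{document}

\title{The Exact Semi-streaming Approximation Ratio\\ for $k$-Extendible Systems, in Linear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study maximum weight independent sets of $k$-extendible systems in a single pass over a data stream. Feldman and Haba (2019) gave an $O(k \log k)$-approximation in $O(\rho(\log k + \log \rho))$ space, where $\rho$ is the largest size of an independent set. We show that for every $k \geq 2$ the approximation threshold of this problem is exactly
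\[
	R_k = \inf_{Q > 1} \frac{k(Q + k - 1)\ln Q}{Q - 1} \enspace.
\]
For every fixed $\eps > 0$, a deterministic algorithm achieves the ratio $(1 + \eps)R_k$ with $O(\rho)$ space and $O(1)$ oracle queries per element, where the hidden constants do not depend on $k$. Any fixed ratio below $R_k$ requires memory linear in the length of the stream, even for randomized algorithms that encode their memory arbitrarily. We also give a randomized algorithm with ratio $R_k + o(k)$ that stores no element outside its current solution.

\medskip
\noindent \textbf{Keywords:} $k$-extendible systems, streaming, space lower bounds, online algorithms with preemption
\end{abstract}

\section{Introduction} \label{sec:introduction}

Hypergraph matching, matroid intersection and knapsack with items of comparable sizes share a simple property: room for a new element can always be made by giving up a bounded number of old ones. Mestre~\cite{M06} isolated this property in the definition of \emph{$k$-extendible systems}. In the offline setting, the problem of finding a maximum weight independent set in such a system is well understood. The greedy algorithm is a $k$-approximation~\cite{J76,KH78,M06}, and polynomially many oracle queries do not suffice for a better ratio~\cite{FHK17}.

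The greedy algorithm needs the elements sorted by weight, and so it cannot be run on a data stream. Crouch and Stubbs~\cite{CS14} got around this by keeping one unweighted greedy solution for each weight threshold, which gives a semi-streaming $(1 + \eps)k^2$-approximation. Feldman and Haba~\cite{FH19} improved the ratio to $O(k \log k)$ using $O(\rho(\log k + \log \rho))$ space, where $\rho$ is the largest size of an independent set. Their analysis gives the ratio $8k\log_2 k$ when $k$ is a power of two, and they asked whether $O(k)$ is possible. The $O(k \log k)$ bound was later extended to submodular objectives~\cite{HKFK20}, and it is the bound listed for adversarial arrival order in the recent work of Buchbinder et al.~\cite{BFLS26}. The strongest published lower bound that we know of is $k$~\cite{FNSZ22}.

In this paper we determine the optimal ratio for every value of $k$, and we attain it without the logarithmic factors in the space complexity. Define
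\begin{equation} \label{eq:ratio}
	g_k(Q) = \frac{k(Q + k - 1)\ln Q}{Q - 1}
	\qquad\text{and}\qquad
	R_k = \min_{Q \geq 1} g_k(Q) \enspace,
\end{equation}
where $g_k(1) = k^2$ by continuity. The first values are $R_2 = 4$, $R_3 \approx 8.24$ and $R_4 \approx 12.9$, and for large $k$ we have $R_k = k(\ln k + \ln \ln k + 1 + o(1))$.

\begin{theorem} \label{thm:algorithm}
For every $k \geq 2$ and $\eps \in (0, 1/2)$, there is a deterministic polynomial time single-pass algorithm that finds a $(1 + \eps)R_k$-approximate maximum weight independent set in a $k$-extendible system. If an element and a weight take constant space, the algorithm uses $O(\rho \cdot \eps^{-1} \log \eps^{-1})$ space. It makes $O(\eps^{-1} \log \eps^{-1})$ oracle queries per element, and needs no prior knowledge of $\rho$, the length of the stream or the range of the weights.
\end{theorem}

\begin{theorem} \label{thm:lower_bound}
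For every $k \geq 2$ and $1 \leq \alpha < R_k$, there are constants $\rho_0$ and $c > 0$ such that the following holds for infinitely many $n$. Every single-pass algorithm that achieves $\alpha$-approximation on all $k$-extendible systems with $n$ elements and $\rho \leq \rho_0$ uses more than $cn$ bits of memory. The algorithm may be randomized, use unbounded time, and query the independence of any set of elements that have already arrived.
\end{theorem}

Thus, there is a sharp transition at $R_k$: above it $O(\rho)$ space suffices, and below it $\Omega(n)$ bits are necessary. In particular, no semi-streaming algorithm has ratio $O(k)$. The two theorems also show that the ratio $k^2$ of~\cite{CS14} is optimal for $2$-extendible systems, and is not optimal for any $k \geq 3$.

The linear dependence on $\rho$ is necessary as well for algorithms that store elements explicitly. If such an algorithm is not told $\rho$, then it must be prepared to store $\rho$ elements in order to have any bounded ratio (Observation~\ref{obs:rho_needed}). Our last theorem meets this bound exactly, at a lower order cost in the ratio.

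\begin{theorem} \label{thm:single_solution}
For every $k \geq 2$, there is a randomized polynomial time single-pass algorithm for the same problem whose stored elements form an independent set after every arrival, and whose approximation ratio is at most
\[
	\min_{Q > k} \frac{kQ^2 \ln Q}{(Q - 1)(Q - k)} = R_k + o(k) \enspace.
\]
\end{theorem}

In other words, this is an online algorithm with preemption. If $\rho$ is known in advance, then less space is needed. In Appendix~\ref{app:known_rank} we show that $O(1 + \rho / (k \log k))$ space then suffices for the ratio $(1 + \eps)R_k$, which matches the worst case size of the output.

\subsection{Additional Related Work}

Better ratios are known for special $k$-extendible systems. For $k$-matchoids one can get $4k$, even with a monotone submodular objective~\cite{CK15,CGQ15}. For weighted matching and for the intersection of two matroids one can get $2 + \eps$~\cite{PS17,GJS21}. Since $R_2 = 4$, the last two results do not extend to all $2$-extendible systems. For the wider class of $k$-set systems, Buchbinder et al.~\cite{BFLS26} proved an $\Omega(k^2)$ lower bound against algorithms that store elements explicitly. They also showed that a uniformly random arrival order permits the ratio $2k + \eps$ in polynomial time, and Aggarwal~\cite{A26} lowered the leading constant to $e/(e - 1)$.

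Several of our ingredients come from earlier work. Keeping a greedy solution for each threshold, and merging these solutions from the heaviest down, is due to~\cite{CS14}. The idea of merging only well separated thresholds, and the use of $k$-extendibility to analyze such a merge, are due to~\cite{FH19}. Shifted geometric rounding was used for streaming matching by Epstein et al.~\cite{ELMS11}, and the algorithm behind Theorem~\ref{thm:single_solution} generalizes the preemptive matching algorithm of~\cite{ELSW13}. Logarithmic factors were removed from the space complexity of other streaming problems in~\cite{GW19,KMZLK19}, and Appendix~\ref{app:known_rank} adapts the pruning rule of~\cite{KMZLK19}. Finally, hiding one valuable element among decoys in each part of the stream is a known approach to lower bounds~\cite{FNSZ20,HKMY20}. Our contribution there is a $k$-extendible system for which this approach loses nothing.

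\section{Preliminaries and Notation} \label{sec:preliminaries}

An \emph{independence system} $(\cN, \cI)$ consists of a finite ground set $\cN$ and a non-empty family $\cI \subseteq 2^\cN$ that is closed under taking subsets. The members of $\cI$ are called \emph{independent}. A \emph{base} of a set $E \subseteq \cN$ is an inclusion-wise maximal independent subset of $E$. We write $n = |\cN|$ and $\rho = \max_{S \in \cI} |S|$, and we use the shorthands $S + u = S \cup \{u\}$ and $[t] = \{1, \dotsc, t\}$.

\begin{definition}
An independence system is \emph{$k$-extendible} if, whenever $S \subseteq T \in \cI$, $u \notin T$ and $S + u \in \cI$, some set $Y \subseteq T \setminus S$ with $|Y| \leq k$ satisfies $(T \setminus Y) + u \in \cI$.
\end{definition}

To \emph{offer} an element $u$ to an independent set $B$ means to add $u$ to $B$ if $B + u$ is independent, and to do nothing otherwise. If we start from an independent set $B_0$ and offer it all the elements of a set $E$, we end up with a base of $B_0 \cup E$. The next lemma is due to Feldman and Haba, and we include its short proof.

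\begin{lemma}[{\cite[Lemma~4.3]{FH19}}] \label{lem:base}
In a $k$-extendible system, let $B$ be a base of a set $E$, and let $A \subseteq E$ be independent. Then $|A \setminus B| \leq k|B \setminus A|$, and in particular $|A| \leq k|B|$.
\end{lemma}
\begin{proof}
Insert the elements of $B \setminus A$ into $A$ one at a time. For each insertion, apply the definition with $S$ equal to the part of the current set that lies in $B$. Each insertion removes at most $k$ elements, none of them in $B$. The final set is an independent subset of $E$ containing $B$, and so it equals $B$. Hence, all of $A \setminus B$ was removed.
\end{proof}

In the data stream model, the elements of $\cN$ arrive once, in an adversarial order, and the weight $w(u) \geq 0$ of an element is shown only when it arrives. The algorithm knows $k$, and it may ask an oracle whether a set of elements that have arrived is independent. Our algorithms ask only about elements that they currently hold, but our lower bound does not assume this. At the end the algorithm outputs an independent set $T$. It is an \emph{$\alpha$-approximation} if $w(OPT) \leq \alpha \cdot \bE[w(T)]$ on every input, where $OPT$ is a maximum weight independent set. It is a \emph{semi-streaming} algorithm if it uses $O(\rho \cdot \operatorname{polylog} n)$ space. Our algorithms ignore elements of weight zero, and so we assume in their analysis that all weights are positive.

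We also record the basic properties of $R_k$. The minimum in~\eqref{eq:ratio} exists because $g_k$ is continuous and tends to infinity.

\begin{lemma} \label{lem:R_k}
We have $R_2 = 4$, $R_k < k^2$ for $k \geq 3$, and $R_k = k(\ln k + \ln \ln k + 1 + o(1))$.
\end{lemma}
\begin{proof}
We use the inequality $\ln Q > 2(Q - 1)/(Q + 1)$, which holds for $Q > 1$. It gives $g_2(Q) > 4 = g_2(1)$. Now let $k \geq 3$. The derivative $g'_k(Q)$ has the sign of
\[
	(Q - 1)(Q + k - 1) - kQ\ln Q < \frac{(Q - 1)^2(Q + 1 - k)}{Q + 1} \enspace,
\]
so $g_k$ is strictly decreasing on $[1, k - 1]$, and $R_k < k^2$. For $Q \geq k - 1$,
\[
	\frac{g_k(Q)}{k} = \ln Q + \frac{k \ln Q}{Q - 1} \geq \ln Q + \frac{k \ln (k - 1)}{Q} \geq \ln(k \ln(k - 1)) + 1 \enspace,
\]
because $\ln Q + a/Q$ is minimized at $Q = a$. The choice $Q = k \ln k$ gives the matching upper estimate.
\end{proof}

\paragraph{Paper Organization:} Sections~\ref{sec:algorithm}, \ref{sec:lower_bound} and~\ref{sec:single_solution} prove Theorems~\ref{thm:algorithm}, \ref{thm:lower_bound} and~\ref{thm:single_solution}, respectively, and can be read independently. Appendix~\ref{app:known_rank} modifies the algorithm of Section~\ref{sec:algorithm} for the case in which $\rho$ is known.

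\section{Algorithm} \label{sec:algorithm}

In this section we prove the following proposition, which gives Theorem~\ref{thm:algorithm} after dividing $\eps$ by a constant.

\begin{proposition} \label{prop:algorithm}
For $\eps \in (0, 1/10]$, Algorithm~\ref{alg:main} has approximation ratio at most $(\frac{1 + \eps}{1 - \eps})^2 R_k$. It uses $O(J\rho)$ space, makes at most $J + 1$ queries per arrival, and makes $O(J\rho)$ queries after the stream ends, where $J = O(\eps^{-1} \log \eps^{-1})$.
\end{proposition}

Let $q = 1 + \eps$ and $J = \lceil \log_q \eps^{-2} \rceil$. Let $Q^*$ be a minimizer of $g_k$, let $N$ be the smallest positive integer with $q^N \geq Q^*$, and set $Q = q^N$. Since $Q^* \leq Q \leq qQ^*$ and $\ln x/(x - 1)$ is decreasing in $x$,
\begin{equation} \label{eq:choice_of_Q}
	g_k(Q) \leq (1 + \eps)R_k \enspace.
\end{equation}

The algorithm has an independent set $C_i$ for every $i \in \bZ$, whose elements have weight at least $q^i$. Only the non-empty sets are stored. An arriving element is offered to the $J$ highest sets whose thresholds it meets. All the sets share one space budget, and when the budget is exceeded, the lowest non-empty set is emptied. An emptied set may later fill up again. The budget is proportional to the size $m$ of the largest independent set held so far. An additional greedy solution $G$ ensures that no independent set among the past elements has size more than $km$.

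When the stream ends, the algorithm merges the sets within each residue class of the index modulo $N$. Consecutive thresholds in such a class differ by a factor of $Q$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\textbf{Greedy Solutions with a Shared Budget}} \label{alg:main}
Let $G \gets \varnothing$, $m \gets 0$ and $C_i \gets \varnothing$ for all $i \in \bZ$.\\
\For{each arriving element $u$}
{
	Let $i(u) \gets \lfloor \log_q w(u) \rfloor$.\\
	Offer $u$ to $G$, and to every $C_i$ with $i(u) - J < i \leq i(u)$.\\
	Update $m \gets \max\{m, |G|, \max_i |C_i|\}$.\\
	\lWhile{$\sum_i |C_i| > (J + 2)m$}{empty the non-empty set $C_i$ of least index.}
}
\For{$r = 0, 1, \dotsc, N - 1$}
{
	Let $T_r \gets \varnothing$.\\
	\lFor{each non-empty $C_i$ with $i \equiv r \pmod N$, by decreasing $i$}{offer the elements of $C_i$ to $T_r$.}
}
\Return{the heaviest set $T$ among $T_0, \dotsc, T_{N - 1}$}.
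\end{algorithm}

We start with the resources used by the algorithm.

\begin{lemma} \label{lem:space}
Algorithm~\ref{alg:main} obeys the space and query bounds of Proposition~\ref{prop:algorithm}.
\end{lemma}
\begin{proof}
We always have $|G| \leq m \leq \rho$. Between arrivals the sets $C_i$ have total size at most $(J + 2)\rho$, and an arrival adds at most $J$ to this total. Each offer is one query. An arrival causes $J + 1$ offers, and the final stage makes one offer for each member of each set $C_i$. In particular, the sets $T_r$ together are no larger than the sets $C_i$ together.
\end{proof}

We turn to the approximation ratio. From now on $C_i$ denotes the final value of this set, unless stated otherwise, and $E_i$ denotes the set of all elements that were offered to it. The analysis compares both $w(OPT)$ and $w(T)$ with the sum $\sum_i q^i|C_i|$.

\begin{observation} \label{obs:opt}
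$\sum_i q^i |OPT \cap E_i| \geq (1 - \eps) \cdot w(OPT)/\eps$.
\end{observation}
\begin{proof}
An element $u \in OPT$ contributes $\sum_{h = 0}^{J - 1} q^{i(u) - h} = q^{i(u) + 1}(1 - q^{-J})/\eps$ to the sum. Moreover, $q^{i(u) + 1} > w(u)$ and $q^{-J} \leq \eps$.
\end{proof}

Had no set ever been emptied, Lemma~\ref{lem:base} would give $|C_i| \geq |OPT \cap E_i|/k$. The next lemma shows that, in the weighted sum, emptying costs only a factor of $1 - \eps$.

\begin{lemma} \label{lem:budget}
$\sum_i q^i |C_i| \geq (1 - \eps)^2 \cdot w(OPT)/(k\eps)$.
\end{lemma}
\begin{proof}
Let $m_i$ be the value of $m$ at the last time $C_i$ was emptied, or $0$ if it never was, and let $a_i = |C_i| + m_i$. Only finitely many of the numbers $a_i$ are non-zero. We claim that
\begin{equation} \label{eq:two_claims}
	|OPT \cap E_i| \leq k a_i
	\qquad\text{and}\qquad
	m_i \leq \sum_{j > i + J} a_j \enspace.
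\end{equation}

At every moment, $G$ is a base of the set of elements seen so far. By Lemma~\ref{lem:base}, at most $km_i$ elements of $OPT$ arrived up to the last emptying of $C_i$. The final set $C_i$ is a base of the remaining elements of $E_i$, so at most $k|C_i|$ of them belong to $OPT$. This proves the first claim.

For the second claim, note that the size of $C_j$ never exceeds $a_j$: it is at most $m_j$ until $C_j$ is last emptied, and it only grows afterwards. If $m_i > 0$, consider the moment just before $C_i$ is last emptied. The sets then have total size more than $(J + 2)m_i$, those of index below $i$ are empty, and each of $C_i, \dotsc, C_{i + J}$ has size at most $m_i$. Thus, the sets of index above $i + J$ have total size more than $m_i$ at this moment, and the claim follows.

The second claim implies
\[
	\sum_i q^i m_i \leq \sum_j a_j \sum_{i < j - J} q^i = \frac{q^{-J}}{\eps} \sum_j q^j a_j \leq \eps \sum_j q^j a_j \enspace.
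\]
Hence, $\sum_i q^i |C_i| \geq (1 - \eps) \sum_i q^i a_i$. The lemma now follows from the first claim in~\eqref{eq:two_claims} and Observation~\ref{obs:opt}.
\end{proof}

Next, we bound the loss caused by merging.

\begin{lemma} \label{lem:merge}
For every $0 \leq r < N$,
\[
	w(T_r) \geq \frac{Q - 1}{Q + k - 1} \sum_{i \equiv r \ (\mathrm{mod}\ N)} q^i |C_i| \enspace.
\]
\end{lemma}
\begin{proof}
All indices in this proof are congruent to $r$ modulo $N$. Let $B_i$ be the value of $T_r$ after all sets of index at least $i$ have been processed, and let $t_i = |B_i|$. Then $B_i$ is a base of $B_{i + N} \cup C_i$, and $B_i \setminus C_i \subseteq B_{i + N}$. By Lemma~\ref{lem:base},
\[
	|C_i| \leq |C_i \cap B_i| + k|B_i \setminus C_i| = t_i + (k - 1)|B_i \setminus C_i| \leq t_i + (k - 1)t_{i + N} \enspace.
\]
Let $\Sigma = \sum_i q^i t_i$. This series converges since $t_i \leq \rho$ for all $i$ and $t_i = 0$ for large $i$. Since $\sum_i q^i t_{i + N} = \Sigma/Q$, we get
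\[
	\sum_i q^i|C_i| \leq \Big(1 + \frac{k - 1}{Q}\Big)\Sigma \enspace.
\]
On the other hand, the elements of $B_i \setminus B_{i + N}$ belong to $C_i$, and so
\[
	w(T_r) \geq \sum_i q^i(t_i - t_{i + N}) = \Big(1 - \frac{1}{Q}\Big)\Sigma \enspace.
\]
The last two inequalities together prove the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:algorithm}]
Given Lemma~\ref{lem:space}, only the ratio remains. Averaging Lemma~\ref{lem:merge} over $r$ and applying Lemma~\ref{lem:budget}, we get
\[
	w(T) \geq \frac{Q - 1}{Q + k - 1} \cdot \frac{(1 - \eps)^2}{kN\eps} \cdot w(OPT) \geq \frac{(1 - \eps)^2}{(1 + \eps) \cdot g_k(Q)} \cdot w(OPT) \enspace,
\]
where the second inequality holds since $N\eps \leq (1 + \eps)N\ln(1 + \eps) = (1 + \eps)\ln Q$. Inequality~\eqref{eq:choice_of_Q} completes the proof.
\end{proof}

\section{Lower Bound} \label{sec:lower_bound}

In this section we prove Theorem~\ref{thm:lower_bound}. The hard stream consists of segments of increasing weights. Each segment contains a few \emph{special} elements, which tolerate many elements of later segments, and many \emph{ordinary} elements, which do not. The two kinds differ only in the presence of later elements. Therefore, the algorithm cannot tell them apart until their segment is over.

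Let $L$, $b$ and $K$ be positive integers, to be chosen later. The ground set is $\cN = [L] \times [b] \times [K]$, and it arrives in lexicographic order. We say that the element $(j, x, y)$ has \emph{segment} $j$, \emph{bucket} $x$ and \emph{label} $y$. The \emph{capacity} of segment $j$ is
\[
	c_j = 1 + \frac{L - j}{k} \enspace.
\]
An instance is determined by the following independent and uniformly random choices.
\begin{itemize}
	\item For every $j \in [L]$, a bucket $\sigma_j \in [b]$. The elements $(j, \sigma_j, y)$ are special, and all other elements are ordinary.
	\item For every $j \in [L]$ and $x \in [b]$, a label $\lambda_{j, x} \in [K]$. The element $(j, x, \lambda_{j, x})$ has weight $1/c_j$, and all other elements have weight zero.
\end{itemize}

The constraint depends only on the buckets $\sigma_j$. For $X \subseteq \cN$, let $X_{\leq j}$ be the part of $X$ in the segments $1, \dotsc, j$, and let $X_{> j} = X \setminus X_{\leq j}$. For an element $u \in X$ of segment $j$, define
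\[
	\load(u, X) =
	\begin{cases}
		|X_{\leq j}| + k \cdot |X_{> j}| & \text{if $u$ is ordinary} \enspace,\\
		|X_{\leq j}| + k^{-1} \cdot |X_{> j}| & \text{if $u$ is special} \enspace.
	\end{cases}
\]
We call $u$ \emph{removable} from $X$ if $\load(u, X) \leq c_j$. A set is independent if it has a \emph{removal order}, that is, an ordering $u_1, \dotsc, u_t$ of its elements in which every $u_h$ is removable from $\{u_h, \dotsc, u_t\}$.

\begin{lemma} \label{lem:extendible}
These sets form a $k$-extendible system with $\rho \leq L + k$.
\end{lemma}
\begin{proof}
The empty set is independent. Loads do not increase when elements are deleted, so a removal order of a set induces a removal order of each of its subsets. A non-empty independent set $X$ has a removable element, which implies $|X|/k \leq c_1$, and thus $|X| \leq L + k$.

For extendibility, note that the load of a fixed element $v$ is a sum of contributions, one from each member of the set, and that any two possible contributions are within a factor of $k$ of each other. Hence, deleting $k$ elements other than $v$ and inserting one element does not increase the load of $v$.

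Let $S \subseteq T$ and $u \notin T$, where $T$ and $S + u$ are independent. If $|T \setminus S| \leq k$, then $Y = T \setminus S$ is as required. Otherwise, take a removal order $u_1, \dotsc, u_t$ of $T$. Let $Y$ consist of the last $k$ elements of $T \setminus S$ in this order, and let $u_h$ be the first element of $Y$. The set $Z = (\{u_h, \dotsc, u_t\} \setminus Y) + u$ is contained in $S + u$, and so it has a removal order. Order $(T \setminus Y) + u$ by listing $u_1, \dotsc, u_{h - 1}$ and then $Z$ in its removal order. For every $h' < h$, the suffix starting at $u_{h'}$ has lost the $k$ elements of $Y$ and gained $u$, so $u_{h'}$ is still removable from it. Thus, $(T \setminus Y) + u$ is independent.
\end{proof}

Let $o_j = (j, \sigma_j, \lambda_{j, \sigma_j})$ be the special element of positive weight in segment $j$. The sequence $o_1, \dotsc, o_L$ is a removal order, because the load of $o_j$ in $\{o_j, \dotsc, o_L\}$ is exactly $c_j$. Hence, in every instance $w(OPT)$ is at least
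\begin{equation} \label{eq:W}
	W \triangleq \sum_{j = 1}^L \frac{1}{c_j} \geq \int_0^L \frac{dx}{1 + x/k} = k \ln\Big(1 + \frac{L}{k}\Big) \enspace.
\end{equation}
The next lemma shows that ordinary elements can collect only about a $1/R_k$ fraction of this weight.

\begin{lemma} \label{lem:ordinary}
Every independent set $X$ of ordinary elements has $w(X) \leq 1 + W/R_k$.
\end{lemma}
\begin{proof}
We prove by induction on $|X|$ that, for non-empty $X$,
\begin{equation} \label{eq:induction}
	w(X) \leq 1 + \frac{k}{R_k} \ln |X| \enspace.
\end{equation}
Let $j$ be the segment of an element that is removable from $X$. Then $X_{\leq j} \neq \varnothing$ and $|X_{\leq j}| + k|X_{> j}| \leq c_j$. Every element of $X_{\leq j}$ has weight at most $1/c_j$, and therefore
\[
	w(X_{\leq j}) \leq \frac{|X_{\leq j}|}{|X_{\leq j}| + k|X_{> j}|} \enspace.
\]
If $X_{> j}$ is empty, this gives $w(X) \leq 1$. Otherwise, let $Q = |X|/|X_{> j}| > 1$. The last bound becomes
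\[
	w(X_{\leq j}) \leq \frac{Q - 1}{Q + k - 1} = \frac{k \ln Q}{g_k(Q)} \leq \frac{k}{R_k}\big(\ln |X| - \ln |X_{> j}|\big) \enspace,
\]
and adding the induction hypothesis for $X_{> j}$ proves~\eqref{eq:induction}. Finally, $|X| \leq c_j \leq 1 + L/k$, so the lemma follows from~\eqref{eq:W} and~\eqref{eq:induction}.
\end{proof}

It remains to show that an algorithm with little memory rarely outputs $o_j$. Once segment $j$ is over, the oracle may reveal $\sigma_j$. By then, however, the algorithm has forgotten which label in this bucket carries the weight. Let $\rho_0 = L + k$.

\begin{lemma} \label{lem:information}
Assume $K > \rho_0$. If an algorithm keeps at most $b$ bits between arrivals, then for every $j \in [L]$ its output contains $o_j$ with probability at most $2/\log_2(K/\rho_0)$.
\end{lemma}
\begin{proof}
Let $\Lambda = (\lambda_{j, 1}, \dotsc, \lambda_{j, b})$. Fix the random bits of the algorithm and all the random choices of the instance other than $\Lambda$ and $\sigma_j$. It suffices to prove the bound for every such fixing.

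Let $\mu$ be the memory state after the last element of segment $j$ has been processed. Every set $X$ queried up to this point has $X_{> j} = \varnothing$. In such a set and in its subsets, the load of an element of segment $j$ is the same whether the element is special or ordinary. The answers to these queries therefore do not depend on $\sigma_j$, and neither do the weights. Hence, $\mu$ is a function of $\Lambda$ alone, and $\sigma_j$ is independent of $(\Lambda, \mu)$. Writing $H$ for entropy in bits, we get
\[
	H(\lambda_{j, \sigma_j} \mid \mu, \sigma_j) = \frac{1}{b} \sum_{x = 1}^b H(\lambda_{j, x} \mid \mu) \geq \frac{H(\Lambda \mid \mu)}{b} \geq \frac{H(\Lambda) - H(\mu)}{b} \geq \log_2 K - 1 \enspace.
\]

Neither the oracle nor the rest of the stream depends on $\Lambda$, and so the output is a function of $(\mu, \sigma_j)$. Let $P$ be the probability that it contains $o_j$. The output has at most $\rho_0$ elements. Thus, given $\mu$, $\sigma_j$ and the fact that the output contains $o_j$, there are at most $\rho_0$ possible values for $\lambda_{j, \sigma_j}$. Conditioning on the indicator of this event, whose entropy is at most $1$, yields
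\[
	H(\lambda_{j, \sigma_j} \mid \mu, \sigma_j) \leq 1 + P \log_2 \rho_0 + (1 - P)\log_2 K \enspace.
\]
The two bounds together give $P \log_2(K/\rho_0) \leq 2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower_bound}]
Choose $\delta > 0$ such that $1/R_k + 2\delta < 1/\alpha$. By~\eqref{eq:W}, we can choose $L$ so that $W \geq 1/\delta$. Let $K = \rho_0 \cdot 2^{\lceil 2/\delta \rceil}$. The numbers $L$, $\rho_0$ and $K$ depend only on $k$ and $\alpha$, whereas $b$ is arbitrary and $n = LKb$.

Consider an algorithm that uses at most $b = n/(LK)$ bits, and let $T$ be its output on the random instance. The ordinary elements of $T$ form an independent set, and the only special elements of positive weight are $o_1, \dotsc, o_L$. By Lemmata~\ref{lem:ordinary} and~\ref{lem:information},
\[
	\bE[w(T)] \leq 1 + \frac{W}{R_k} + \delta W \leq \Big(\frac{1}{R_k} + 2\delta\Big) W < \frac{W}{\alpha} \enspace.
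\]
Hence, the expected weight of the output is below $W/\alpha \leq w(OPT)/\alpha$ on some fixed instance. By Lemma~\ref{lem:extendible}, this instance is $k$-extendible and has $\rho \leq \rho_0$. The theorem follows with $c = 1/(LK)$.
\end{proof}

\section{Algorithm Storing a Single Solution} \label{sec:single_solution}

In this section we prove Theorem~\ref{thm:single_solution}. Algorithm~\ref{alg:single} has a parameter $Q > k$, and it rounds the weights down to a randomly shifted sequence of powers of $Q$. An arriving element may displace only elements of strictly smaller rounded weight.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\textbf{Preemptive Greedy}} \label{alg:single}
Choose $\theta \in [0, 1)$ uniformly at random, and let $T \gets \varnothing$.\\
\For{each arriving element $u$}
{
	Let $\tilde{w}(u)$ be the largest number $Q^{i + \theta}$, with $i \in \bZ$, that is at most $w(u)$.\\
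	Let $T' \gets \{v \in T \mid \tilde{w}(v) \geq \tilde{w}(u)\} + u$.\\
	\lIf{$T'$ is independent}{offer the other elements of $T$ to $T'$, and set $T \gets T'$.}
}
\Return{$T$}.
\end{algorithm}

Between arrivals, the algorithm stores only $\theta$ and the independent set $T$ with its weights. We say that $u$ is \emph{accepted} if it passes the independence test, and we denote by $A$ the set of all accepted elements.

\begin{lemma} \label{lem:evictions}
The output satisfies $\tilde{w}(T) \geq (1 - k/Q) \cdot \tilde{w}(A)$.
\end{lemma}
\begin{proof}
When $u$ is accepted, the new solution $T'$ is a base of $T + u$, and $T' \setminus T = \{u\}$. By Lemma~\ref{lem:base}, $|T \setminus T'| \leq k$. Every element of $T \setminus T'$ has rounded weight at most $\tilde{w}(u)/Q$. Thus, the rounded weight of the solution grows by at least $(1 - k/Q) \cdot \tilde{w}(u)$.
\end{proof}

The next lemma adapts the exchange argument of Mestre~\cite{M06} to a solution that also loses elements.

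\begin{lemma} \label{lem:accepted}
$\tilde{w}(OPT) \leq k \cdot \tilde{w}(A)$.
\end{lemma}
\begin{proof}
For $\tau > 0$ and a set $X$, let $X^\tau = \{v \in X \mid \tilde{w}(v) \geq \tau\}$. Since $\tilde{w}(X) = \int_0^\infty |X^\tau| \, d\tau$, it suffices to show that $|OPT^\tau| \leq k|A^\tau|$ for every $\tau$. Along the execution we maintain a shrinking set $O$, initially $OPT^\tau$, such that $T^\tau \cup O$ is independent.

The set $T^\tau$ changes only when an element $u \in A^\tau$ is accepted. Its new value is then an independent set $S + u$, where $S$ is a subset of its old value. In particular, $S \cup O$ is independent. If $u \in O$, we delete $u$ from $O$. Otherwise, by $k$-extendibility, we can delete at most $k$ elements from $O$ so that $(S \cup O) + u$ becomes independent. In both cases the invariant is preserved.

If an element $u$ still belongs to $O$ when it arrives, then the set tested for it is contained in $T^\tau \cup O$. So $u$ is accepted, and it is deleted from $O$. Hence, $O$ is empty at the end. It lost at most $k$ elements for each element of $A^\tau$, which proves the claim.
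\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single_solution}]
For every element $u$, the number $\log_Q(w(u)/\tilde{w}(u))$ is uniform in $[0, 1)$, and so $\bE[\tilde{w}(u)] = w(u) \cdot (1 - 1/Q)/\ln Q$. By Lemmata~\ref{lem:evictions} and~\ref{lem:accepted},
\[
	\bE[w(T)] \geq \bE[\tilde{w}(T)] \geq \frac{1 - k/Q}{k} \cdot \bE[\tilde{w}(OPT)] = \frac{(Q - 1)(Q - k)}{kQ^2 \ln Q} \cdot w(OPT) \enspace.
\]
The resulting ratio is at least $g_k(Q)$ for every $Q > k$. For $Q = k \ln k$ it equals $k(\ln k + \ln \ln k + 1 + o(1))$. By Lemma~\ref{lem:R_k}, its minimum over $Q$ is therefore $R_k + o(k)$.
\end{proof}

We end the section with the matching bound on the number of stored elements.

\begin{observation} \label{obs:rho_needed}
Consider an $\alpha$-approximation algorithm that gets no prior information about $\rho$, and whose queries and output contain only stored elements and the currently arriving element. For every $r \geq 1$, there is an instance with $\rho = r$ on which this algorithm stores $r$ elements with positive probability.
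\end{observation}
\begin{proof}
Take $n > \alpha(r + 1)$ elements of unit weight, and let all sets be independent. With positive probability the algorithm outputs more than $r + 1$ elements, and so at some point it stores $r$ elements. Until this first happens, its queries have size at most $r$. It therefore behaves identically up to that point when the independent sets are the sets of size at most $r$. Both systems are $1$-extendible.
\end{proof}

\section{Conclusion}

We have shown that $R_k$ is the single-pass approximation threshold for weighted $k$-extendible systems for every $k \geq 2$, and that it can be approached deterministically with linear space and a constant number of queries per element.

Two questions remain open. The first is the exact ratio achievable while storing a single solution, which our results determine only up to an additive $o(k)$. The second concerns algorithms that are given the entire constraint in advance, so that only the weights are streamed. Theorem~\ref{thm:lower_bound} uses the fact that elements cannot be queried before they arrive, and we do not know whether such algorithms can beat $R_k$.

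\appendix
\section{Algorithm for Known \texorpdfstring{$\rho$}{rho}} \label{app:known_rank}

On an independent set of $\rho$ elements of unit weight, an $O(k \log k)$-approximation must output $\Omega(1 + \rho/(k \log k))$ elements. In this appendix we show that this much space suffices when $\rho$ is given.

\begin{proposition}
For every fixed $\eps > 0$, there is a deterministic polynomial time single-pass algorithm that, given $\rho$, achieves $(1 + \eps)R_k$-approximation using $O(1 + \rho/(k \log k))$ space.
\end{proposition}
\begin{proof}
Assume $\eps \leq 1/10$, and modify Algorithm~\ref{alg:main} as follows. Drop $G$, $m$ and the shared budget. Instead, keep a copy $B$ of the heaviest value that any set $C_i$ has had so far. After each arrival, update $B$, and then empty every set $C_i$ with $q^i < \tau$, where
\[
	\tau = \frac{\eps R_k \cdot w(B)}{\rho} \enspace.
\]
At the end, output the heavier of $B$ and $T$.

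As long as $w(B) = 0$, all sets are empty. Afterwards, between arrivals, every non-empty set $C_i$ has $q^i \geq \tau$ and $|C_i| \leq w(B)/q^i$. Summing a geometric series, the sets have total size at most $(w(B)/\tau) \cdot q/\eps \leq 2\rho/(\eps^2 R_k)$. An arrival adds at most $J$ to this total, and $B$ is a copy of one of the sets. Since $R_k = \Theta(k \log k)$ by Lemma~\ref{lem:R_k}, the space bound follows.

Now consider the final values of $B$ and $\tau$. If $w(B) \geq w(OPT)/R_k$, we are done. Otherwise, $\tau < \eps \cdot w(OPT)/\rho$, and therefore
\[
	\sum_{i \colon q^i < \tau} q^i |OPT \cap E_i| \leq \frac{\rho \tau q}{\eps} \leq 2\eps \cdot \frac{w(OPT)}{\eps} \enspace.
\]
Since $\tau$ never decreases, a set $C_i$ with $q^i \geq \tau$ was never emptied. It is thus a base of $E_i$, and $|OPT \cap E_i| \leq k|C_i|$. Together with Observation~\ref{obs:opt}, this gives
\[
	\sum_i q^i|C_i| \geq \frac{1 - 3\eps}{k\eps} \cdot w(OPT) \enspace.
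\]
Using this inequality in place of Lemma~\ref{lem:budget} in the proof of Proposition~\ref{prop:algorithm}, we get the ratio $(1 + \eps)^2 R_k/(1 - 3\eps)$. Dividing $\eps$ by a constant completes the proof.
\end{proof}

\end{document}
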